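\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\ac}{\mathrm{AC}}
\newcommand{\hod}{\mathrm{HOD}}
\newcommand{\ord}{\mathbf{Ord}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\con}{\subseteq}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A dichotomy for the iterated cofinality-$\omega$ constructible model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible lengths of the iteration of $C^{*}$, the inner
model built with the cofinality-$\omega$ quantifier. We first prove in $\zfc$
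that the $\omega$-th iterate is a model of $\zf$, and that it satisfies the
axiom of choice only if the iteration has already stopped. We then prove that
all the transfinite iterates are models of $\zf$, and that the iteration either
stops after finitely many steps or decreases strictly through all the ordinals.
A measurable cardinal implies the second alternative. This answers questions
of Ya'ar.
\end{abstract}

\maketitle

\section{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} defined $C^{*}$ by carrying out
G\"odel's construction of $L$ in a logic which can say that a linear order has
cofinality $\omega$. Equivalently, $C^{*}=L[S]$, where $S$ is the class of
ordinals of cofinality $\omega$. An ordinal in $S$ may have uncountable
cofinality in $C^{*}$, so repeating the construction inside $C^{*}$ may give a
smaller model. One is thus led to the sequence
\begin{align*}
C^{*0} & =V,\\
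C^{*(\alpha+1)} & =(C^{*})^{C^{*\alpha}},\\
C^{*\lambda} & =\bigcap_{\alpha<\lambda}C^{*\alpha}\quad\text{for limit }\lambda.
\end{align*}
We say that the iteration \emph{stops at} $\alpha$ if $C^{*\alpha}=C^{*(\alpha+1)}$.

The corresponding sequence for $\hod$ is very flexible. McAloon \cite{McA}
showed that choice can hold or fail in the intersection of $\omega$ many
strictly decreasing iterates, Harrington showed that even $\zf$ can fail there
(see \cite{Zad}), and Jech \cite{Jech75} and Zadro\.zny (see \cite{Zad}) obtained
sequences of every ordinal length and of length $\ord$. For $C^{*}$, Ya'ar
\cite{Y1} showed that every finite length is consistent, and that a strictly
decreasing sequence of length $\omega$ is equiconsistent with a measurable
cardinal. His example is $L[U]$, where $C^{*\omega}\vDash\zf+\neg\ac$. He
also computed $C^{*}$ in models with short sequences of measures \cite{Y2},
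and obtained sequences of arbitrary length for stationary logic \cite{Y3}. In
\cite{Y1} he asked whether, under any large cardinal hypothesis, an infinite
descent can end in a model $C^{*\omega}$ of $\zfc$; whether $C^{*\omega}$ can fail
to satisfy $\zf$; which lengths are possible; and what follows from a proper
class of Woodin cardinals.

In section \ref{sec:omega} we show by elementary arguments that the first two
questions have negative answers in $\zfc$. In section \ref{sec:LU} we show that
in $L[U]$ the descent continues through all the ordinals. In section
\ref{sec:defined} we prove in $\zfc$ that the whole sequence is definable and
consists of models of $\zf$. Section \ref{sec:length} contains the main result:
\emph{the iteration either stops at a finite stage or never stops, and if there
is a measurable cardinal then it never stops}. No assumption on the form of the
universe is made. Sections \ref{sec:defined} and \ref{sec:length} use the core
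model for measures of order zero, built over a set of ordinals.

We work in $\zfc$. An inner model is only required to satisfy $\zf$. For a
transitive set or class $N$, let $S^{N}$ consist of the suprema of the strictly
increasing $\omega$-sequences of ordinals in $N$, and let
$S_{\alpha}=S^{C^{*\alpha}}$. The identity $(C^{*})^{N}=L[S^{N}]$ does not
require choice in the inner model $N$, since a linear order in $L[S^{N}]$ has a
well-ordered cofinal subset there. In particular the successor stages of the
iteration satisfy $\zfc$.

\section{\label{sec:omega}The first $\omega$ iterates}

\begin{thm}
\label{thm:omega}The sequence $\langle C^{*n}\mid n<\omega\rangle$ is definable,
and $C^{*\omega}\vDash\zf$. Moreover, $C^{*\omega}\vDash\ac$ if and only if the
iteration stops at a finite stage.
\end{thm}

Definability comes from the condensation argument of \cite[section 5]{KMV},
which we recall.

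\begin{lem}
\label{lem:cond}If $\theta\geq\omega_{2}$ is a cardinal, then
$H(\theta)^{C^{*}}=L_{\theta}[S]$.
\end{lem}

\begin{proof}
By coding, it is enough to show that if $\nu$ is an uncountable cardinal and
$x\con\nu$ belongs to some $L_{\Theta}[S]$, then $x\in L_{\nu^{+}}[S]$. Let $X$
be the union of an $\in$-chain of length $\omega_{1}$ of elementary submodels of
a large $H(\Lambda)$, each of size $\nu$ and including
$\nu\cup\{\nu,x,\Theta\}$. Let $\xi\in X$ be a limit ordinal. If
$\cf(\xi)\leq\nu$ then $X\cap\xi$ is cofinal in $\xi$, and otherwise
$\otp(X\cap\xi)$ has cofinality $\omega_{1}$. So the transitive collapse of $X$
sends $S\cap\Theta$ to $S\cap\bar{\Theta}$, where $\bar{\Theta}<\nu^{+}$ is the
image of $\Theta$. Hence $x\in L_{\bar{\Theta}}[S]$.
\end{proof}

Call an inner model $N$ \emph{local} if
$L[S^{N}]\cap V_{\theta}=L_{\theta}[S^{N}]$ whenever $\theta=\beth_{\theta}$. By
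coding, it suffices to check this for bounded subsets of $\theta$. Lemma
\ref{lem:cond}, applied in $N$, shows that every inner model of $\zfc$ is local.

For $\theta=\beth_{\theta}$ define the sets
\[
w_{0}^{\theta}=V_{\theta},\qquad
w_{\alpha+1}^{\theta}=L_{\theta}\big[S^{w_{\alpha}^{\theta}}\big],\qquad
w_{\lambda}^{\theta}=\bigcap_{\alpha<\lambda}w_{\alpha}^{\theta},
\]
and let $W_{\alpha}=\bigcup_{\theta}w_{\alpha}^{\theta}$. Say that $\alpha$ is
\emph{good} if the classes $W_{\beta}$, $\beta\leq\alpha$, are inner models, obey
the recursion for the iterated $C^{*}$, and satisfy
$W_{\beta}\cap V_{\theta}=w_{\beta}^{\theta}$ for all $\theta=\beth_{\theta}$.
This is a first order property of $\alpha$, because a transitive class is an
inner model iff it is almost universal and closed under the G\"odel operations
\cite[theorem 13.9]{Jech}. For good $\alpha$ we write $C^{*\alpha}$ for
$W_{\alpha}$. Note that if $\beta$ is good then $w_{\beta}^{\theta}\in C^{*\beta}$,
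and the recursion starting from this set is absolute. So for every $\lambda$,
\begin{equation}
\langle w_{\alpha}^{\theta}\mid\beta\leq\alpha\leq\lambda\rangle\in C^{*\beta}.
\label{eq:tail}
\end{equation}

\begin{lem}
\label{lem:good}If $\alpha$ is good and $C^{*\alpha}$ is local, then $\alpha+1$
is good. A limit of good ordinals is good.
\end{lem}

\begin{proof}
The first claim is immediate from the definition of locality. The second is the
usual argument for definable descending sequences (cf.\ \cite{FHR}). If all
$\beta<\lambda$ are good, then $W_{\lambda}=\bigcap_{\beta<\lambda}W_{\beta}$ and
$W_{\lambda}\cap V_{\theta}=w_{\lambda}^{\theta}$. This class is transitive and
closed under the G\"odel operations. By (\ref{eq:tail}) each
$w_{\lambda}^{\theta}$ is an element of it, so it is almost universal.
\end{proof}

Thus $\omega$ is good, which proves the first sentence of theorem
\ref{thm:omega}. Next we see that the bottom of the models settles down.

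\begin{lem}
\label{lem:stable}For every $2\leq k<\omega$ there is $n<\omega$ such that, for
$\theta=\aleph_{k}^{C^{*n}}$, we have $H(\theta)^{C^{*n}}=L_{\theta}[S_{n}]$,
and for every good $\alpha\geq n$,
\[
L_{\theta}[S_{n}]\con C^{*\alpha}\quad\text{and}\quad
S_{\alpha}\cap\theta=S_{n}\cap\theta.
\]
In particular, in $C^{*\omega}$ the reals can be well-ordered and
$2^{\aleph_{0}}\leq\aleph_{2}$.
\end{lem}

\begin{proof}
For each $i$, the ordinals $\aleph_{i}^{C^{*m}}$ are non-increasing in $m$. Choose
$m$ such that $C^{*m}$ and $C^{*(m+1)}$ have the same
$\aleph_{1},\dots,\aleph_{k}$, and let $n=m+1$. These two models have the same
regular cardinals below $\theta$, so $S_{m}\cap\theta=S_{n}\cap\theta$. By lemma
\ref{lem:cond} in $C^{*m}$, the set $H=H(\theta)^{C^{*n}}$ equals
$L_{\theta}[S_{n}]$. If $H\con C^{*\alpha}\con C^{*n}$, then
$S_{\alpha}\cap\theta=S_{n}\cap\theta$, and therefore $H\con C^{*(\alpha+1)}$. The
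inclusion persists at limits, so the claim follows by induction.
\end{proof}

The following lemma isolates the obstruction to choice. It is modelled on
Dehornoy's analysis of intersections of iterated ultrapowers \cite{Deh}, but
it involves no measures. Let $F=({}^{\omega}\omega)^{C^{*\omega}}$.

\begin{lem}
\label{lem:diag}Suppose $\langle\gamma_{n}\mid n<\omega\rangle\in C^{*\omega}$
and $\gamma_{n}\in S_{n}$ for all $n$. Then $C^{*\omega}$ contains a family
$\langle D_{f}\mid f\in F\rangle$ of non-empty subsets of $\prod_{n}\gamma_{n}$
with the following property: for every $b\in C^{*\omega}\cap\prod_{n}\gamma_{n}$
there is $f\in F$ such that each $d\in D_{f}$ satisfies $d(n)>b(n)$ for all but
finitely many $n$.
\end{lem}

\begin{proof}
Let $c_{n}\in C^{*n}$ be an increasing $\omega$-sequence cofinal in $\gamma_{n}$.
For $n>0$ take the least one in the canonical well-order of $L[S_{n-1}]$. By
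(\ref{eq:tail}), $\langle c_{m}\mid m>n\rangle\in C^{*n}$ for every $n$. Set
\[
D_{f}=\Big\{ d\in\prod_{n}\gamma_{n}\;\Big|\;d(n)=c_{n}(f(n))
\text{ for all but finitely many }n\Big\}.
\]
The family $\langle D_{f}\mid f\in F\rangle$ can be computed from $F$, the
sequence of the $\gamma_{n}$, and any tail of the sequence of the $c_{n}$. So it
belongs to every $C^{*n}$. Given $b$, let $f(n)$ be least such that
$c_{n}(f(n))>b(n)$. Each $C^{*n}$ contains a tail of $f$, and hence $f$ itself.
So $f\in F$, and it is as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:omega}]
If the iteration stops at $n$, then $C^{*\omega}=C^{*n}\vDash\zfc$. Suppose it
stops at no finite stage. Then $S_{n}\supsetneq S_{n+1}$ for all $n$, since
equality would give $C^{*(n+1)}=C^{*(n+2)}$. Let
$\gamma_{n}=\min(S_{n}\smallsetminus S_{n+1})$. The cofinality of $\gamma_{n}$ in
$C^{*(n+1)}$ also belongs to $S_{n}\smallsetminus S_{n+1}$, so $\gamma_{n}$ is
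regular in $C^{*(n+1)}$. Thus the $\gamma_{n}$ are distinct regular cardinals of
$C^{*\omega}$. By (\ref{eq:tail}) each $C^{*n}$ contains a tail of their
sequence, so the sequence is in $C^{*\omega}$. Let $\langle D_{f}\mid f\in F\rangle$
be given by lemma \ref{lem:diag}.

Assume that $C^{*\omega}\vDash\ac$ and work there. Choose $d_{f}\in D_{f}$ for each
$f\in F$. We have $|F|\leq\aleph_{2}<\gamma_{n}$ for all but finitely many $n$.
For these $n$ let $b(n)=\sup_{f\in F}d_{f}(n)<\gamma_{n}$, and let $b(n)=0$
otherwise. Then every $D_{f}$ has a member eventually bounded by $b$, contrary to
lemma \ref{lem:diag}.
\end{proof}

\section{\label{sec:LU}Iterating $C^{*}$ in $L[U]$}

The loss of choice at stage $\omega$ does not end the iteration. Before turning
to the general case we compute the whole sequence in $L[U]$, where $U$ is a normal
measure on $\kappa$. Let $M_{\beta}$ be the iterated ultrapowers of this model,
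$j_{\beta,\eta}$ the iteration maps, and $\kappa_{\beta}=j_{0,\beta}(\kappa)$.

\begin{thm}
\label{thm:LU}If $V=L[U]$, then for every $\alpha$ and every limit $\lambda$,
\[
C^{*(\alpha+1)}=M_{\omega^{2}\cdot(\alpha+1)}
\big[\langle\kappa_{\omega^{2}\cdot\alpha+\omega\cdot n}\mid n<\omega\rangle\big],
\qquad C^{*\lambda}=\bigcap_{\beta<\omega^{2}\cdot\lambda}M_{\beta}.
\]
In particular the iteration never stops.
\end{thm}

Up to stage $\omega$ this is due to Ya'ar, and we use his successor step.

\begin{fact}[{\cite[theorem 5.16]{KMV}, \cite[section 3]{Y1}}]
\label{fact:LU}If $V=L[U]$, then
$C^{*}=M_{\omega^{2}}[\langle\kappa_{\omega\cdot n}\mid n<\omega\rangle]$. This model
is a Prikry extension of $M_{\omega^{2}}$, and it is also the $C^{*}$ of every
Prikry extension of $V$.
\end{fact}

\begin{proof}[Proof of theorem \ref{thm:LU}]
Let $T_{\beta}^{0}=S^{M_{\beta}}$ and
$T_{\beta}^{1}=\{\xi\mid\cf^{M_{\beta}}(\xi)\in\{\omega,\kappa_{\beta}\}\}$. The
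latter is the class $S$ of any Prikry extension of $M_{\beta}$. So fact
\ref{fact:LU}, applied in $M_{\beta}$, gives
\[
L[T_{\beta}^{0}]=L[T_{\beta}^{1}]=M_{\beta+\omega^{2}}
\big[\langle\kappa_{\beta+\omega\cdot n}\mid n<\omega\rangle\big].
\]
Let $N_{0}=V$, and for $\alpha>0$ let $N_{\alpha}$ be the value claimed for
$C^{*\alpha}$. We have
$M_{\omega^{2}\cdot(\alpha+1)}\con N_{\alpha+1}\con M_{\omega^{2}\cdot\alpha}$, so the
sequence of the $N_{\alpha}$ takes intersections at limits and is not eventually
constant. The limit terms satisfy $\zf$ by \cite{Deh}. It remains to see that
$S^{N_{\alpha}}$ is $T_{\eta}^{0}$ or $T_{\eta}^{1}$, where
$\eta=\omega^{2}\cdot\alpha$.

This is clear when $\alpha$ is $0$ or a successor. Let $\alpha$ be a limit. Since
$M_{\eta}\con N_{\alpha}$, it suffices to show that every uncountable regular
cardinal $\gamma\ne\kappa_{\eta}$ of $M_{\eta}$ has uncountable cofinality in some
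$M_{\beta}$, $\beta<\eta$. If $\gamma<\kappa_{\eta}$, take $\beta$ with
$\gamma<\kappa_{\beta}$. If $\gamma>\kappa_{\eta}$, write
$\gamma=j_{\beta,\eta}(\bar{\gamma})$ with $\beta<\eta$. Then
$\bar{\gamma}>\kappa_{\beta}$ is regular in $M_{\beta}$, and $j_{\beta,\eta}$ is
continuous at $\bar{\gamma}$ and definable in $M_{\beta}$. Hence
$\cf^{M_{\beta}}(\gamma)=\bar{\gamma}$.
\end{proof}

\section{\label{sec:defined}Iterating $C^{*}$ through the ordinals}

\begin{thm}
\label{thm:defined}Every inner model contained in $C^{*}$ is local. Hence
$\langle C^{*\alpha}\mid\alpha\in\ord\rangle$ is a definable sequence of inner
models of $\zf$.
\end{thm}

The second sentence follows from the first by lemma \ref{lem:good}. The
difficulty is that the submodels used in lemma \ref{lem:cond} are not available
without choice. We replace them by iterated ultrapowers, chosen so that the
iterate can tell which ordinals have cofinality $\omega$. Iterating a mouse in
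order to capture a given predicate is a method used by Welch \cite{W1} and by
Friedman \cite{Fr}.

A \emph{colouring} is a class function $\chi$ from the limit ordinals onto
$\{0,1\}$ such that $\chi(\xi)=\chi(\cf(\xi))$. It may be given by an additional
predicate, as long as $\zfc$ holds in the expanded language. For an inner model
$N$, let $\chi^{N}$ give colour $0$ exactly to the members of $S^{N}$.

A \emph{small model} is a transitive set $M\vDash\zfc^{-}$ with a largest cardinal
$\Theta^{M}$, such that $\Theta^{M}$ is a strong limit of cofinality $\omega$ in
$M$, and every linear iteration of $M$ by normal measures of the successive models
is well-founded. A transitive set which embeds elementarily into a small model is
small. If $W$ is an inner model of $\zfc$ and $\Theta$ is an uncountable strong limit of
cofinality $\omega$ in $W$, then $H(\Theta^{+})^{W}$ is small. (This is standard:
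inside $W$ iterability follows from countable completeness, and it passes to $V$
by Shoenfield absoluteness in a collapse extension.)

\begin{lem}
\label{lem:iterate}Let $\chi$ be a colouring, $M$ a small model, $\mu<\Theta^{M}$
and $t\in\{0,1\}$. Suppose that
\begin{itemize}
\item[$(*)$] every regular non-measurable cardinal of $M$ above $\mu$ has colour $t$.
\end{itemize}
Let $\rho>|M|$ be a regular cardinal below which both colours occur. Then there is
an iteration map $i:M\to M'$, with all critical points above $\mu$, such that
$|M'|<\rho$, $M'$ satisfies $(*)$, and every measurable cardinal of $M'$ above
$\mu$ has colour $1-t$.
\end{lem}

\begin{proof}
Let $M_{0}=M$ and take direct limits at limit stages. Given $M_{\alpha}$, let
$\kappa_{\alpha}$ be its least measurable cardinal above $\mu$ of colour $t$, and
stop if there is none. Let $M_{\alpha+1}$ be the ultrapower of $M_{\alpha}$ by a
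normal measure of order zero on $\kappa_{\alpha}$. Denote the maps by
$i_{\alpha,\beta}$. Since $\kappa_{\alpha}$ is not measurable in $M_{\alpha+1}$, and
the smaller measurables are unchanged, the $\kappa_{\alpha}$ are strictly increasing.

We check by induction that every $M_{\alpha}$ satisfies $(*)$. Let $\gamma>\mu$ be
regular and not measurable in $M_{\alpha+1}$. If $\gamma<\kappa_{\alpha}$, use the
induction hypothesis. If $\gamma=\kappa_{\alpha}$, it has colour $t$ by choice.
Suppose $\gamma>\kappa_{\alpha}$, and let $\delta=\cf^{M_{\alpha}}(\gamma)$ and
$j=i_{\alpha,\alpha+1}$. Note that $j$ fixes $\Theta^{M_{\alpha}}$, and that below
this cardinal the ultrapower is computed in $M_{\alpha}$ as usual. Its closure under
$\kappa_{\alpha}$-sequences gives $\delta>\kappa_{\alpha}$. A cofinal set
$\{[f_{\eta}]\mid\eta<\delta\}\con\gamma$ from $M_{\alpha}$ is covered by
$[\xi\mapsto\{f_{\eta}(\xi)\mid\eta<\delta\}]$, which has size at most $j(\delta)$
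in $M_{\alpha+1}$. So $\delta\leq\gamma\leq j(\delta)$. If $\delta$ were measurable in
$M_{\alpha}$, then $\gamma=\delta=j(\delta)$ would be measurable in $M_{\alpha+1}$.
Hence it is not, and $\chi(\gamma)=\chi(\delta)=t$.

If $\lambda$ is a limit and $\gamma>\mu$ is regular and not measurable in
$M_{\lambda}$, write $\gamma=i_{\beta,\lambda}(\bar{\gamma})$ with $\beta<\lambda$.
The images of $\bar{\gamma}$ are regular and not measurable in their models, so each
ultrapower map is continuous at them. Therefore $i_{\beta,\lambda}$ is continuous at
$\bar{\gamma}$, and $\chi(\gamma)=\chi(\bar{\gamma})=t$.

It remains to show that the process ends before stage $\rho$. Suppose not. As
$|M_{\beta}|<\rho$ for $\beta<\rho$, Fodor's lemma gives $\beta<\rho$ and
$\nu\in M_{\beta}$ for which
$B=\{\alpha<\rho\mid\kappa_{\alpha}=i_{\beta,\alpha}(\nu)\}$ is unbounded. Let
$\lambda<\rho$ be a limit point of $B$ of colour $1-t$. Then
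$i_{\beta,\lambda}(\nu)=\sup_{\alpha<\lambda}\kappa_{\alpha}$ has colour $1-t$, so
it is smaller than $\kappa_{\lambda}$. It is then neither moved nor used at any later
stage, which contradicts the unboundedness of $B$.
\end{proof}

\begin{cor}
\label{cor:absorb}Let $\chi$ be a colouring, $T=\chi^{-1}\{0\}$, $W$ an inner model
of $\zfc$, and $\mu$ an infinite ordinal with $T\cap\mu\in W$. Suppose every regular
non-measurable cardinal of $W$ above $\mu$ has colour $t$. Then:
\begin{enumerate}
\item $\power(\mu)\cap L[T]\con W$.
\item If $\mu$ is a cardinal and $\chi(\mu^{+})=t\ne\chi(\omega)$, then
$\power(\mu)\cap L[T]\con L_{\mu^{++}}[T]$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $e=T\cap(\mu+1)$. In a small model $M$ with $e\in M$ and $\mu<\Theta^{M}$, guess
the colour of a limit ordinal $\xi<\Theta^{M}$ from $\gamma=\cf^{M}(\xi)$ as follows.
If $\gamma\leq\mu$, read it from $e$. If $\gamma>\mu$, guess $1-t$ if $\gamma$ is
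measurable and $t$ if it is not. Let $T_{M}\in M$ be the set of those $\xi$ for which
the guess is $0$. If $M$ satisfies $(*)$ and $i:M\to M'$ is as in lemma
\ref{lem:iterate}, then all the guesses of $M'$ are correct. So
$i(T_{M})=T\cap\Theta^{M'}$. The two models have the same subsets of $\mu$, and $i$
fixes them, so
\begin{equation}
\power(\mu)\cap L_{\Theta^{M}}[T_{M}]=\power(\mu)\cap L_{\Theta^{M'}}[T].
\label{eq:guess}
\end{equation}

1. Let $x\in\power(\mu)\cap L_{\Theta}[T]$, where $\Theta>\mu$ is a strong limit of
cofinality $\omega$ in $W$, and let $M=H(\Theta^{+})^{W}$. Since
$\Theta^{M'}\geq\Theta$, (\ref{eq:guess}) gives $x\in L_{\Theta}[T_{M}]\con W$.

2. With $x$ and $M$ as above, let $X$ be the union of an $\in$-chain of length
$\mu^{+}$ of elementary submodels of a large $H(\Lambda)$, each of size $\mu^{+}$ and
including $(\mu^{+}+1)\cup\{x,e,M\}$. For a limit ordinal $\gamma\in X$, the
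cofinality of $\otp(X\cap\gamma)$ is $\min\{\cf(\gamma),\mu^{+}\}$. As
$\chi(\mu^{+})=t$, the transitive collapse $\bar{M}$ of $X\cap M$ is a small model
satisfying $(*)$. By elementarity $x\in L_{\Theta^{\bar{M}}}[T_{\bar{M}}]$. Now apply
lemma \ref{lem:iterate} and (\ref{eq:guess}) to $\bar{M}$, with $\rho=\mu^{++}$.
\end{proof}

Our first application is a bound on the large cardinals of $C^{*}$. A
\emph{measure structure} is an amenable $\HH=(H,\in,U)$ such that $H$ is a
transitive model of $\zfc^{-}$, its largest cardinal $\kappa$ is inaccessible in $H$,
$\HH\vDash$ ``$U$ is a normal ultrafilter on $\kappa$'', and all the iterates
$\HH_{\beta}=(H_{\beta},\in,U_{\beta})$ by $U$ and its images are well-founded. Let
$\kappa_{\beta}$ be the largest cardinal of $H_{\beta}$. We recall from
\cite[\S19]{Kan} that the iteration maps are cofinal and elementary for $\in$, that
the sequence of the $\kappa_{\beta}$ is increasing and continuous, and that all
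$H_{\eta}$ with $\eta\geq\beta$ have the same subsets of $\kappa_{\beta}$. For limit
$\beta$, a subset of $\kappa_{\beta}$ in $H_{\beta}$ belongs to $U_{\beta}$ iff it
contains a tail of $\{\kappa_{\xi}\mid\xi<\beta\}$. The iteration is absolute to every
inner model containing $\HH$.

The next lemma comes from the proof of \cite[theorem 5.5]{KMV}. We include the
argument because we shall need it without choice.

\begin{lem}[$\zf$]
\label{lem:cof}Let $\HH$ be a measure structure, and suppose $H$ is the union of an
increasing sequence, of limit length $\delta$, of transitive elements of $H$. If
$\gamma\in(\kappa_{0},\kappa_{\beta})$ is regular in $H_{\beta}$, then either
$\gamma=\kappa_{\lambda}$ for a limit $\lambda$, or $\cf(\gamma)=\cf(\delta)$.
\end{lem}

\begin{proof}
If the first alternative fails, then $\kappa_{\xi}<\gamma\leq\kappa_{\xi+1}$ for some
$\xi<\beta$, and $\gamma$ is regular in $H_{\xi+1}$. Let $a_{i}$, $i<\delta$, be the
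images in $H_{\xi}$ of the given sets. Their union is $H_{\xi}$. With
$j:H_{\xi}\to H_{\xi+1}$ the ultrapower map, let
\[
x_{i}=\{j(f)(\kappa_{\xi})\mid f\in a_{i},\ f:\kappa_{\xi}\to\kappa_{\xi}\}.
\]
Applying $j$ to an enumeration of these functions in length $\kappa_{\xi}$, we see that
$x_{i}\in H_{\xi+1}$ and that it has size at most $\kappa_{\xi}$ there. So
$\langle\sup(x_{i}\cap\gamma)\mid i<\delta\rangle$ is a non-decreasing sequence of
ordinals below $\gamma$. It is cofinal, because $\bigcup_{i}x_{i}=\kappa_{\xi+1}$.
\end{proof}

A \emph{sword} is a measure structure whose ultrafilter concentrates on the measurable
cardinals of $H$. Welch conjectured a weaker form of the following bound in \cite{W1},
and announced its analogue for models constructed from a class of regular cardinals
\cite{W2}. We also recall unpublished work of Magidor and Schindler on the mice in
$C^{*}$. We use the bound as a tool and claim no priority for it.

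\begin{prop}
\label{prop:sword}There is no sword in $C^{*}$.
\end{prop}

\begin{proof}
Otherwise, by taking a hull, we get a sword $\HH$ which is countable in $C^{*}$. The
union $W$ of the elementary chain
$\langle V_{\kappa_{\beta}}^{H_{\beta}}\mid\beta\in\ord\rangle$ is an inner model of
$\zfc$ in which every $\kappa_{\beta}$ is measurable. By lemma \ref{lem:cof} with
$\delta=\omega$, and since $\kappa_{0}$ is countable, all the other regular cardinals of
$W$ have cofinality $\omega$. Corollary \ref{cor:absorb}(1), with $\chi=\chi^{V}$ and
$\mu=\omega$, shows that every real of $C^{*}$ is in $W$, hence in $H$. This is
impossible, as $H$ is countable in $C^{*}$.
\end{proof}

So core model theory is available in every inner model of $\zfc$ contained in $C^{*}$,
whatever large cardinals exist in $V$. We use Jensen's theory of measures of order
zero \cite[chapters 4--7]{Zem}, counting among the mice those with a top measure of
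order one, as in the definition of $0^{\mathrm{sword}}$. For $E\con\mu$, an
\emph{$E$-mouse} is a mouse built over $E$, with all critical points above $\mu$, and an
\emph{$E$-weasel} is a class-sized one. Their iterability is absolute between inner
models of $\zfc$. A mouse with a measure of order one yields a sword.

A weasel is \emph{universal} if its coiteration with every mouse terminates. We use the
following basic facts about comparison. In a coiteration with a universal weasel the
other side does not drop, and if the coiteration terminates, the last model of that side
is an initial segment of the last model of the universal side. In a coiteration of
length $\ord$ of a weasel with a mouse, the weasel side does not drop. A weasel which
computes $\nu^{+}$ correctly for all sufficiently large cardinals $\nu$ of cofinality
$\omega$ is universal.

\begin{fact}
\label{fact:K}Let $E\con\mu$, and suppose that no $E$-mouse has a measure of order one.
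Then the core model $K_{E}$ over $E$ exists, and:
\begin{enumerate}
\item $K_{E}$ is a universal $E$-weasel and is unchanged by set forcing. Every
measurable cardinal above $\mu$ is measurable in $K_{E}$.
\item $(\nu^{+})^{K_{E}}=\nu^{+}$ for every singular or measurable cardinal $\nu>\mu$.
\item If $\mu\geq\omega_{2}$ is a cardinal, $\gamma\geq\mu^{+}$ is regular in $K_{E}$
and $\cf(\gamma)=\omega$, then $\gamma$ is measurable in $K_{E}$.
\item If $\mu\geq\omega_{2}$ is a cardinal and $K_{E}$ has no measurable cardinal above
$\mu$, then every set of ordinals of size at most $\mu$ is contained in some
$y\in K_{E}$ with $|y|\leq\mu$.
\item For the ordinary core model $K$ (the case $\mu=0$) and an uncountable strong limit
cardinal $\nu$, the initial segment $K|\nu$ is uniformly definable over $H(\nu)$.
\end{enumerate}
\end{fact}

For (1), (2) and (5) see \cite[chapter 7]{Zem}, and for (3) see \cite{Mit,Cox}. Clause (4)
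is the covering lemma for sequences of measures \cite[section 4]{Mit} in the case where
there are no measures and hence no indiscernibles; see also \cite{SW}. These references
treat $K$. We use the routine relativization, in which $E$ and all ordinals $\leq\mu$ are
put into every hull. It says nothing about the successor of $\mu$ itself, which needs a
separate argument.

\begin{lem}
\label{lem:succ}Suppose there is no sword, $\mu$ is a singular strong limit cardinal,
$E\con\mu$ and $H(\mu)\con L[E]$. Then $(\mu^{+})^{K_{E}}=\mu^{+}$.
\end{lem}

\begin{proof}
Let $K'$ be the ordinary core model as computed in $K_{E}$. A cardinal $\nu>\mu$ of
cofinality $\omega$ is singular or measurable in $K_{E}$, by fact \ref{fact:K}(3). Using
clause (2) in $K_{E}$ and in $V$, we get $(\nu^{+})^{K'}=(\nu^{+})^{K_{E}}=\nu^{+}$. So
$K'$ is universal. By clause (5), $K'|\mu=K|\mu$. Hence the coiteration of
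$K|\mu^{+}$ with $K'$ has all its critical points $\geq\mu$, and universality gives
$\power(\mu)\cap K\con K'\con K_{E}$. Finally, $(\mu^{+})^{K}=\mu^{+}$ by clause (2).
\end{proof}

\begin{lem}
\label{lem:regular}Let $N\con C^{*}$ be an inner model and $R=\hod^{N}$. Let $\mu$ be a
cardinal of $N$ which is a singular strong limit in $R$, and let $E\in R$ be a subset of
$\mu$ with $H(\mu)^{R}\con L[E]$. Then every regular cardinal $\gamma>\mu$ of $K_{E}^{R}$
which belongs to $S^{N}$ is measurable in $K_{E}^{R}$.
\end{lem}

\begin{proof}
Let $c\in N$ be a cofinal subset of $\gamma$ of order type $\omega$. By Vop\v{e}nka's
theorem \cite[theorem 15.46]{Jech}, whose proof does not use choice, $c$ belongs to a
set-generic extension $R[G]\con N$. By proposition \ref{prop:sword} there is no sword in
$R[G]$. The models $R$ and $R[G]$ have the same $K$ and the same $K_{E}$, and $\mu$ is a
singular cardinal in both. By fact \ref{fact:K}(2) and lemma \ref{lem:succ},
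\[
(\mu^{+})^{R[G]}=(\mu^{+})^{K^{R}}=(\mu^{+})^{R}=(\mu^{+})^{K_{E}^{R}}\leq\gamma.
\]
Now apply fact \ref{fact:K}(3) in $R[G]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:defined}]
Let $N\con C^{*}$ be an inner model and $R=\hod^{N}$. Let $\theta=\beth_{\theta}$, and let
$x\in L[S^{N}]$ be a subset of an infinite $\mu_{0}<\theta$. Let $\mu_{n+1}$ be the least
cardinal of $N$ above $(2^{|\mu_{n}|})^{R}$, and $\mu=\sup_{n}\mu_{n}$. Then
$\mu\leq\beth_{\mu_{0}+\omega}<\theta$. The sequence of the $\mu_{n}$ is in $R$, so $\mu$
is a singular strong limit there. Choose $E\con\mu$ in $R$ which codes both $H(\mu)^{R}$
and $S^{N}\cap\mu$.

Since $\chi^{N}$ is definable in $N$, it is a colouring in the sense of $R$. By lemma
\ref{lem:regular}, every regular non-measurable cardinal of $K_{E}^{R}$ above $\mu$ has
colour $1$. By lemma \ref{lem:succ}, $(\mu^{+})^{R}$ is one of them. Corollary
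\ref{cor:absorb}(2), applied in $R$ with $W=K_{E}^{R}$, gives
$x\in L_{(\mu^{++})^{R}}[S^{N}]\con L_{\theta}[S^{N}]$.
\end{proof}

\section{\label{sec:length}The length of the iteration}

\begin{thm}
\label{thm:main}Suppose that $C^{*\alpha}=C^{*(\alpha+1)}$ for some ordinal $\alpha$.
Then there is no measurable cardinal, and $C^{*n}=C^{*(n+1)}$ for some $n<\omega$.
\end{thm}

Fix such an $\alpha$, which we may take to be infinite, and set
\[
P=C^{*\alpha},\qquad\mu=\aleph_{\omega}^{P},\qquad E=S^{P}\cap\mu.
\]
Then $P\vDash\zfc+V=C^{*}$, so $P$ has no measurable cardinal \cite[theorem 5.7]{KMV}. By
lemma \ref{lem:cond}, $H(\theta)^{P}=L_{\theta}[S^{P}]$ for every cardinal
$\theta\geq\aleph_{2}^{P}$ of $P$. In particular $\mu$ is a strong limit in $P$ and
$H(\mu)^{P}=L_{\mu}[E]$. The plan is to show that $P$ is the core model over $E$, first
in itself and then in larger models, and to play its covering property against lemma
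\ref{lem:diag}.

\begin{lem}
\label{lem:P=K}$P\vDash V=K_{E}$.
\end{lem}

\begin{proof}
Work in $P$, where $V=\hod=L[S]$. By lemma \ref{lem:regular}, every regular
non-measurable cardinal of $K_{E}$ above $\mu$ has uncountable cofinality. Let $\kappa$
be the least measurable cardinal of $K_{E}$ above $\mu$, or $\ord$ if there is none. As
$\mu$ is singular in $K_{E}$, a limit ordinal $\xi<\kappa$ belongs to $S$ iff
$\cf^{K_{E}}(\xi)\in E$.

If $\kappa$ is an ordinal, it follows that $S\cap\kappa\in K_{E}$. Corollary
\ref{cor:absorb}(1), with $\kappa$ in place of $\mu$, then gives
$\power(\kappa)\con K_{E}$. So $\kappa$ is really measurable, which is impossible. Hence
$\kappa=\ord$, $S$ is definable in $K_{E}$, and $V=L[S]\con K_{E}$.
\end{proof}

Thus $P$ is an $E$-weasel with no total measure on its sequence. The next lemma says that
no measure has been iterated out of it. Its successor step is the way a measure is
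recovered in \cite[theorem 5.5]{KMV}.

\begin{lem}
\label{lem:persist}There is no measure structure $\HH$ such that
$H_{\beta}=H(\kappa_{\beta}^{+})^{P}$ for all $\beta$.
\end{lem}

\begin{proof}
Suppose $\HH$ is one. We show by induction on $\xi\leq\alpha$ that some iterate of $\HH$
belongs to $C^{*\xi}$. An inner model which contains one iterate contains all the later
ones, so at limit stages we only need to take a supremum.

Let $\xi<\alpha$ and $N=C^{*\xi}$. Replacing $\HH$ by an iterate, assume $\HH\in N$. Let
$\delta=(\kappa_{0}^{+})^{P}$. Then $H=L_{\delta}[S^{P}]$, so lemma \ref{lem:cof} applies
in $N$ with this $\delta$. Let $\beta=\omega_{1}^{V}\cdot\omega$ and
\[
B=\{\gamma\in(\kappa_{0},\kappa_{\beta})\mid\gamma\text{ is regular in }H_{\beta}
\text{ and }\chi^{N}(\gamma)\ne\chi^{N}(\delta)\}.
\]
By that lemma $B\con\{\kappa_{\lambda}\mid\lambda<\beta\}$. For limit $\lambda$ we have
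$\chi^{N}(\kappa_{\lambda})=\chi^{N}(\lambda)$, and both colours occur cofinally in
$\beta$. So $B$ is cofinal in $\kappa_{\beta}$, and therefore
\[
U_{\beta}=\{X\in\power(\kappa_{\beta})\cap H_{\beta}\mid B\smallsetminus X
\text{ is bounded in }\kappa_{\beta}\}.
\]
Since $H_{\beta}\in P\con L[S^{N}]$, both $B$ and $U_{\beta}$ belong to
$L[S^{N}]=C^{*(\xi+1)}$. This completes the induction.

For $\xi=\alpha$ we get $U_{\beta}\in P$ for some $\beta$. Then $\kappa_{\beta}$ is
measurable in $P$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:absolute}Let $Q$ be $V$, or $L[S^{P},z]$ for a set of ordinals $z$. Then in
$Q$ no $E$-mouse has a measure of order one, and $K_{E}^{Q}=P$.
\end{prop}

\begin{proof}
Work in $Q$, with $S^{P}$ as a predicate. As $P$ has no total measure, it cannot move in a
coiteration without dropping.

We claim that a coiteration of $P$ with an $E$-mouse or $E$-weasel, in which $P$ does not
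move, cannot have length $\ord$. Suppose it does. Discard an initial segment, so that the
other side $\langle N_{\xi}\mid\xi\in\ord\rangle$ has no drops. Let $U_{\xi}$ be the
measure applied to $N_{\xi}$, and $\kappa_{\xi}$ its critical point. The models $N_{\xi}$
and $P$ agree below the index of $U_{\xi}$. This index is a cardinal in all later
$N_{\eta}$, and the indices are unbounded, so it is a cardinal in $P$. It follows that
$H(\kappa_{\xi}^{+})^{N_{\xi}}=H(\kappa_{\xi}^{+})^{P}$, and that a total measure of
$N_{\xi}$ preceding $U_{\xi}$ would be a total measure of $P$. So $U_{\xi}$ is the first
total measure of $N_{\xi}$, for every $\xi$, and the iteration uses just $U_{0}$ and its
images. The structures $(H(\kappa_{\xi}^{+})^{P},\in,U_{\xi})$ are therefore the iterates
of the first of them. This contradicts lemma \ref{lem:persist} and proves the claim.

In a non-terminating coiteration of $P$ with a mouse, $P$ would not drop, and so would not
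move. By the claim, $P$ is universal. If some $E$-mouse had a measure of order one, then by
universality an iterate of $P$ would have an initial segment with such a measure, and so
would $P$. This contradicts proposition \ref{prop:sword}. Hence $K_{E}$ exists.

Coiterate $K_{E}$ with $P$. Both are universal, so neither side drops, and $P$ does not
move. By the claim the coiteration terminates, so the iteration map embeds $K_{E}$
elementarily into $P$. Then $K_{E}$ has no total measure either. Thus it does not move,
and $K_{E}=P$.
\end{proof}

\begin{cor}
\label{cor:cover}If $x\in C^{*\omega}$ is a set of ordinals of size at most $\mu$ in
$C^{*\omega}$, then there is $y\in P$ such that $x\con y$ and $|y|^{P}\leq\mu$.
\end{cor}

\begin{proof}
Let $z\in C^{*\omega}$ be a set of ordinals coding an injection of $x$ into $\mu$, and let
$Q=L[S^{P},z]$. Then $P\con Q\con C^{*\omega}$. By lemma \ref{lem:stable} these three models
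have the same bounded subsets of $\mu$. So $\mu=\aleph_{\omega}^{Q}$ is a strong limit in $Q$
and $H(\mu)^{Q}=L_{\mu}[E]$. By proposition \ref{prop:absolute}, $K_{E}^{Q}=P$, which has no
measurable cardinal. Fact \ref{fact:K}(4) in $Q$ gives $y\in P$ with $x\con y$ and
$|y|^{Q}\leq\mu$. By lemma \ref{lem:succ} in $Q$, $(\mu^{+})^{P}=(\mu^{+})^{Q}$, so
$|y|^{P}\leq\mu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By proposition \ref{prop:absolute}, $K_{E}^{V}=P$. A measurable cardinal would be above
$\aleph_{\omega}\geq\mu$, so by fact \ref{fact:K}(1) it would be measurable in $P$. Hence there
is none.

For the second assertion, we claim that for some $n<\omega$ no regular cardinal of $P$ above
$\mu$ belongs to $S_{n}$. Otherwise, let $\gamma_{n}$ be the least such cardinal in $S_{n}$. By
(\ref{eq:tail}), each $C^{*n}$ contains a tail of $\langle\gamma_{n}\mid n<\omega\rangle$, so
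this sequence is in $C^{*\omega}$. Let $\langle D_{f}\mid f\in F\rangle$ be given by lemma
\ref{lem:diag}.

In $P$, enumerate the subsets of $\sup_{n}\gamma_{n}$ of size at most $\mu$ as
$\langle y_{\eta}\mid\eta<\Lambda\rangle$. For $f\in F$, let $\eta_{f}$ be least such that
$y_{\eta_{f}}$ includes the range of some member of $D_{f}$. It exists by corollary
\ref{cor:cover}. No choice is involved in this definition, so $\{\eta_{f}\mid f\in F\}$ belongs
to $C^{*\omega}$, and by lemma \ref{lem:stable} it has size at most $\aleph_{2}$ there. By
corollary \ref{cor:cover} again, it is contained in a set $Z\in P$ with $Z\con\Lambda$ and
$|Z|^{P}\leq\mu$. The set $y=\bigcup_{\eta\in Z}y_{\eta}$ belongs to $P$ and has size at most
$\mu$ there. Since $\gamma_{n}>\mu$ is regular in $P$,
\[
b(n)=\sup(y\cap\gamma_{n})<\gamma_{n}.
\]
Now $b\in C^{*\omega}$, and every $D_{f}$ has a member bounded by $b$. This contradicts lemma
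\ref{lem:diag} and proves the claim.

The classes $S_{n}$ decrease, so by lemma \ref{lem:stable} we can choose $n$ as in the claim
such that $C^{*n}$ and $P$ also have the same reals. Then the real
$a=\{k<\omega\mid\aleph_{k}^{P}\in S_{n}\}$ belongs to $P$, and
\[
S_{n}=\{\xi\mid\cf^{P}(\xi)=\aleph_{k}^{P}\text{ for some }k\in a\}.
\]
So $S_{n}$ is definable in $P$, and $C^{*(n+1)}=L[S_{n}]\con P\con C^{*(n+2)}$.
\end{proof}

\section{Conclusion and open questions}

Theorems \ref{thm:omega}, \ref{thm:defined} and \ref{thm:main} give the following picture in
$\zfc$.
\begin{enumerate}
\item The sequence $\langle C^{*\alpha}\mid\alpha\in\ord\rangle$ is definable, and all its terms
satisfy $\zf$.
\item Either the iteration stops at a finite stage, or
$C^{*\alpha}\supsetneq C^{*(\alpha+1)}$ for every ordinal $\alpha$.
\item In the second case choice fails in $C^{*(\alpha+\omega)}$ for every $\alpha$, by theorem
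\ref{thm:omega} applied in $C^{*(\alpha+1)}$.
\item If there is a measurable cardinal, and in particular if there is a proper class of Woodin
cardinals, then the second case holds. So $C^{*}\vDash V\ne C^{*}$ and
$C^{*\omega}\vDash\zf+\neg\ac$.
\end{enumerate}
Every finite length is consistent by \cite{Y1}, so the possible lengths of the full descent are
exactly the natural numbers and $\ord$. By the lower bound in \cite{Y1} and theorem
\ref{thm:LU}, length $\ord$ is equiconsistent with a measurable cardinal.

Choice can return at later limit stages. In $L[U]$, theorem \ref{thm:LU} and \cite{Deh} give
$C^{*\omega_{1}}=M_{\omega_{1}}\vDash\zfc$.

\begin{question}
Does $\zfc$ prove that $C^{*\lambda}\vDash\ac$ whenever $\cf(\lambda)>\omega$?
\end{question}

Since the sequence is definable, its full intersection is an inner model, by the proof of lemma
\ref{lem:good}.

\begin{question}
When does $\bigcap_{\alpha\in\ord}C^{*\alpha}$ satisfy $V=C^{*}$?
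\end{question}

\end{document}
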